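\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact results for the tensor vacuum susceptibility beyond the rainbow-ladder approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of quark-gluon vertex dressing on the tensor vacuum susceptibility was estimated at about $10\%$ from a single vertex ansatz in [Y.M.Shi, H.X.Zhu, W.M.Sun, H.S.Zong, arXiv:1003.5359]. We first treat the dressing to all orders and prove that in QCD the isovector susceptibility is non-negative and at least as large as the isoscalar one. This fixes a sign on which published estimates disagree. In the Dyson-Schwinger approach we restore a term missing from the earlier formula. For positive, ultraviolet-finite interactions with any positive dressing of the $\gamma_\mu$ vertex, we derive two-sided bounds and show that dynamical chiral symmetry breaking makes the susceptibility strictly positive. For a zero-width interaction and a one-loop vertex of strength $c$ we solve the equations in closed form. There the restored term raises the rainbow-ladder value by $58\%$, and at fixed condensate the dressing multiplies the susceptibility by $1-0.407c+O(c^2)$. At $c=1/2$ the full solution gives a reduction of about $13\%$.
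\end{abstract}

\maketitle

The tensor susceptibility of the QCD vacuum is an input to the sum rules for the nucleon tensor charge \cite{He}, and its published estimates differ even in sign. Those of Refs.~\cite{He,Kisslinger} are opposite to those of Refs.~\cite{Belyaev,Broniowski,Bakulev}. In a dispersion relation the $1^{--}$ and $1^{+-}$ states contribute with opposite signs and largely cancel, so spectral positivity does not decide the question. In the Dyson-Schwinger (DS) approach the susceptibility was calculated in the rainbow-ladder (RL) approximation in Ref.~\cite{Shi06}. Shi, Zhu, Sun and Zong \cite{Shi10} then used the Ball-Chiu (BC) vertex \cite{BC}, with a Bethe-Salpeter kernel constructed as in Ref.~\cite{Chang09}. At fixed quark condensate they found a reduction of about $10\%$, which is also the figure quoted in the review \cite{Cui}. They further observed numerically that the susceptibility becomes nonzero at the critical coupling for chiral symmetry breaking. The dressed tensor vertex has since been studied in connection with the tensor charge, both in the RL approximation \cite{Yamanaka} and beyond it \cite{Liu}. Each of these calculations rests on a particular vertex and interaction.

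In the present paper we obtain three analytic results. The first is an inequality for the susceptibility in QCD with no truncation. It uses the positivity of the chirality-flipping part of the quark propagator, an idea due to Witten \cite{Witten}. He applied it to vector and axial-vector currents, and Ref.~\cite{Comellas} applied it to scalar and pseudoscalar densities. To our knowledge its consequences for the tensor susceptibility have not been drawn. The second result is a two-sided bound for a class of DS models. The third is a closed solution beyond the RL approximation, with the complete tensor vertex and an unambiguous kernel.

We begin with the definition. We work in Euclidean space with Hermitian $\gamma$ matrices, $\sigma_{\mu\nu}=\frac{i}{2}[\gamma_\mu,\gamma_\nu]$ and $\int_p=\int d^4p/(2\pi)^4$. The $u$ and $d$ quarks have a common mass $m$, which is sent to zero. Adding $\frac12 Z_{\mu\nu}\int\bar q\sigma_{\mu\nu}\tau^3q$ to the action induces $\langle\bar u\sigma_{\mu\nu}u\rangle=\Pi Z_{\mu\nu}$ at first order. In terms of the dressed propagator $S$ and the dressed tensor vertex $\Gamma_{\mu\nu}$ at zero total momentum,
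\begin{equation}
\Pi=\frac{N_c}{6}\sum_{\mu<\nu}\int_p{\rm tr}\,[\sigma_{\mu\nu}S\Gamma_{\mu\nu}S],\qquad
\chi=\frac{\Pi}{\Sigma},\qquad \Sigma=-\langle\bar uu\rangle .
\label{def}
\end{equation}
Up to a constant normalization, $\chi$ is the quantity $\chi^Z$ of Ref.~\cite{Shi10}, whose kernel contains no annihilation diagrams. The Minkowski correlator $\Pi_\chi(0)$ of Ref.~\cite{Bakulev} equals $-12\Pi$, and $\Pi_{I=1}$ of Ref.~\cite{Broniowski} equals $-24\Pi$.

All vertex corrections are included if we evaluate the quark loop in a fixed gauge field and average afterwards. We do this at zero vacuum angle on a hypercubic lattice of unit spacing and volume $\Omega$, with exactly chiral quarks \cite{GW}. The massless Dirac operator is $D=1-{\cal V}$, where ${\cal V}$ is unitary and $\gamma_5{\cal V}\gamma_5={\cal V}^\dagger$. Every bilinear carries a factor $1-D/2$, so the massive operator is $D_m=D+m(1-D/2)$, with $0<m<2$. Its eigenvalues equal $m$ or $2$, or come in complex conjugate pairs. The gauge-field weight, including the quark determinants, is therefore positive.

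The propagator between bilinears is ${\cal S}=(1-D/2)D_m^{-1}$. Let $|j\rangle$ be orthonormal eigenvectors of ${\cal V}$ with eigenvalues $e^{-i\vartheta_j}$. Then ${\cal S}$ has eigenvalues $1/(m+i\lambda_j)$, with $\lambda_j=2\tan(\vartheta_j/2)$, possibly infinite. Since $\gamma_5{\cal S}\gamma_5={\cal S}^\dagger$, the part of ${\cal S}$ that commutes with $\gamma_5$ is
\begin{equation}
{\cal E}=\tfrac12({\cal S}+{\cal S}^\dagger)=\sum_j{\cal E}_j|j\rangle\langle j|,\qquad
{\cal E}_j=\frac{m}{m^2+\lambda_j^2}\ge0 .
\end{equation}
The contracted isovector tensor correlator at momentum $k$ is
\begin{equation}
\Pi(k)=\frac{1}{6\Omega}\sum_{\mu<\nu}\left\langle{\rm Tr}\,[M_{\mu\nu}^\dagger{\cal S}M_{\mu\nu}{\cal S}]\right\rangle,\qquad
M_{\mu\nu}=\sigma_{\mu\nu}e^{ik\cdot x}.
\label{loop}
\end{equation}
At $k=0$ hypercubic symmetry makes the six terms equal, and $\Pi(0)=\Pi$.

Each of the matrices $\gamma_\alpha$ and $\gamma_5\gamma_\alpha$ commutes with three of the six $\sigma_{\mu\nu}$ and anticommutes with the other three. Each $\sigma_{\alpha\beta}$ commutes with two and anticommutes with four. Hence
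\begin{equation}
\frac16\sum_{\mu<\nu}\sigma_{\mu\nu}Y\sigma_{\mu\nu}=
\begin{cases}
Y,& Y=1,\ \gamma_5,\\
0,& Y=\gamma_\alpha,\ \gamma_5\gamma_\alpha,\\
-Y/3,& Y=\sigma_{\alpha\beta}.
\end{cases}
\label{twirl}
\end{equation}
The sum in Eq.~(\ref{loop}) thus removes from the first propagator its part ${\cal S}-{\cal E}$, which anticommutes with $\gamma_5$. What remains commutes with $\gamma_5$, so the trace removes the same part from the second propagator. We obtain the exact representation
\begin{equation}
\Pi(k)=\frac1\Omega\Big\langle\sum_{i,j}P_{ij}\,{\cal E}_i{\cal E}_j\Big\rangle,\qquad
P_{ij}=\frac16\sum_{\mu<\nu}|\langle i|M_{\mu\nu}|j\rangle|^2 .
\label{exact}
\end{equation}
It is the tensor analogue of the eigenmode formulas for the condensate \cite{Banks} and for $f_\pi^2$ \cite{Stern}.

Every term in Eq.~(\ref{exact}) is non-negative. Moreover, $M_{\mu\nu}$ is unitary, so every row and column of $P$ sums to one. Using $2{\cal E}_i{\cal E}_j\le{\cal E}_i^2+{\cal E}_j^2$, we find for all $k$
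\begin{equation}
0\le\Pi(k)\le\frac1\Omega\langle{\rm Tr}\,{\cal E}^2\rangle=\tfrac12(\chi_\pi-\chi_\delta).
\label{ineq}
\end{equation}
Here $\chi_\pi=\langle{\rm Tr}\,{\cal S}{\cal S}^\dagger\rangle/\Omega$ and $\chi_\delta=-\langle{\rm Tr}\,{\cal S}^2\rangle/\Omega$ are the isovector pseudoscalar and scalar susceptibilities. In the broken phase the upper bound diverges as $m\to0$. It shows, however, that $\Pi$ vanishes whenever the $U(1)_A$ order parameter $\chi_\pi-\chi_\delta$ does.

If the field couples with the same sign to $f$ degenerate flavors, the determinant also responds. For a field $Z_{12}$ it is multiplied by $1+fZ_{12}{\rm Tr}\,\sigma_{12}{\cal S}$. The trace equals ${\rm Tr}\,\sigma_{12}{\cal E}$, which is real and has zero mean by hypercubic symmetry. The response per flavor is therefore
\begin{equation}
\Pi^{(f)}=\Pi-\frac f\Omega\left\langle({\rm Tr}\,\sigma_{12}{\cal E})^2\right\rangle,
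\qquad\mbox{so that}\qquad \Pi^{(2)}\le\Pi^{(1)}\le\Pi .
\label{flavor}
\end{equation}
In particular the isoscalar susceptibility, $f=2$, cannot exceed the isovector one.

These relations hold for every volume, mass and lattice spacing. We take $\Omega\to\infty$ and then $m\to0$ at fixed spacing. The free-quark value of Eq.~(\ref{exact}) is of order $m^2\ln m$, so the free term subtracted in Ref.~\cite{Shi10} disappears in this limit. Renormalization then multiplies $\Pi$ by the square of a real constant (see Ref.~\cite{Chiu} for the divergences of such correlators). Thus $\chi\ge0$ in the chiral limit of QCD, at any renormalization scale.

This agrees with the values $\Pi=0.0055(8)\,{\rm GeV}^2$ \cite{Bakulev} and $\Pi=0.0083$--$0.0104\,{\rm GeV}^2$ \cite{Broniowski}. The estimate of Ref.~\cite{He} corresponds to $\Pi\approx-0.002\,{\rm GeV}^2$, and that of Ref.~\cite{Kisslinger} has the same sign (see the comparisons in Refs.~\cite{Broniowski,Bakulev}). These two estimates do not distinguish the flavor channels, and as isovector values they are excluded by Eq.~(\ref{ineq}).

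We turn next to the DS approach in the chiral limit. With $s=p^2$, $\hat p=p/|p|$ and $n=n_p=\gamma\cdot\hat p$, we write
\begin{equation}
S^{-1}=i\gamma\cdot p\,A+B=\sqrt\Delta\,e^{i\theta n},\qquad \Delta=sA^2+B^2 .
\end{equation}
The scalar part of $S$ is $S_s=B/\Delta=\cos\theta/\sqrt\Delta$. We suppress the indices of $\sigma_{\mu\nu}$ and put $\sigma_\pm=\frac12(\sigma\pm n\sigma n)$, so that $\sigma_+$ commutes and $\sigma_-$ anticommutes with $n$.

Parity allows four structures in the tensor vertex, namely $\sigma_\pm$ and $n\sigma_\pm$ \cite{Yamanaka,Liu}. The structure $n\sigma_-\propto\gamma_\mu p_\nu-\gamma_\nu p_\mu$ has the wrong charge conjugation parity. It would also drop out of Eq.~(\ref{def}), because $Sn\sigma_-S=n\sigma_-/\Delta$. For the vertex and for $X=S\Gamma S$ we therefore have
\begin{gather}
\Gamma=e_-\sigma_-+(e_++i\phi n)\sigma_+,\qquad X=x_-\sigma_-+(x_++iyn)\sigma_+,\nonumber\\
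\Delta x_-=e_-,\qquad \Delta(x_++iy)=e^{-2i\theta}(e_++i\phi).
\label{rot}
\end{gather}
By Eq.~(\ref{twirl}), $\sum_{\mu<\nu}{\rm tr}\,\sigma\sigma_\pm=12$. In any truncation, then,
\begin{equation}
\Pi=4N_c\int_pa,\qquad
a=\frac{x_++x_-}{2}=\frac{e_-+e_+\cos2\theta+\phi\sin2\theta}{2\Delta}.
\label{complete}
\end{equation}
In the notation of Ref.~\cite{Shi10}, $e_+=E$ and $e_-=E-sG$, and the first two terms reproduce its Eq.~(8) up to normalization. The third term is absent there, because the decomposition printed in that paper omits $n\sigma_+=\frac12\{n,\sigma\}$. We shall see that this term can be large.

Consider first the Landau-gauge models with quark-gluon vertex $h(p,q)\gamma_\mu$, where $h$ is a positive, symmetric Lorentz scalar. They include the RL approximation, $h=1$, and the leading BC term, $h=\frac12[A(p^2)+A(q^2)]$. No scalar linear in $Z_{\mu\nu}$ can be built from one momentum. A dependence of $h$ on $A$ and $B$ therefore adds nothing to the tensor kernel, and the gap and vertex equations are
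\begin{gather}
S^{-1}=i\gamma\cdot p+{\cal K}[S],\qquad \Gamma=\sigma-{\cal K}[X],\nonumber\\
{\cal K}[Y](p)=\int_qg(p,q)\,(\delta_{\alpha\beta}-\hat\ell_\alpha\hat\ell_\beta)\,\gamma_\alpha Y(q)\gamma_\beta .
\label{ladder}
\end{gather}
Here $\ell=p-q$ and $g=\frac43h\,{\cal G}(\ell^2)/\ell^2$, with an effective interaction ${\cal G}$ that is positive for $\ell\neq0$.

We take a nodeless symmetry-breaking solution, $B>0$, and assume that the model is ultraviolet finite in the following sense. The functions $\int_qg$, $A$, $1/\Delta$ and the vertex amplitudes are bounded, while $B$, $a$ and $y$ fall faster than any power. This is the behavior appropriate to the Gaussian interaction of Ref.~\cite{Shi10}, and it makes the integrals below absolutely convergent.

It is convenient to write the tensor parts of $\Gamma$ and $X$ as $u\sigma+v\,n\sigma n$ and $a\sigma+b\,n\sigma n$, so that $e_\pm=u\pm v$ and $x_\pm=a\pm b$. The Dirac contraction in ${\cal K}$ sends a tensor $t$ to $-n_\ell tn_\ell$. Under the scalar product $\frac1{24}\sum_{\mu<\nu}{\rm tr}$, Eq.~(\ref{twirl}) shows that $\sigma$ is orthogonal to $O\sigma O^{-1}$ when $O$ is a product of an odd number of the $n$'s. It also shows that $n_k\sigma n_k$ and $n_\ell\sigma n_\ell$ have overlap $[4(\hat k\cdot\hat\ell)^2-1]/3$.

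The same contraction sends an axial vector $\gamma_5\gamma\cdot\xi$ to $\gamma_5\gamma\cdot[\xi+2(\xi\cdot\hat\ell)\hat\ell]$. The structure $n\sigma_+$ is of this type, with $\xi_\alpha=\varepsilon_{\mu\nu\alpha\beta}\hat p_\beta$ up to a constant. Setting $\zeta=\hat p\cdot\hat q$, one has $\sum_{\mu<\nu}\xi_\alpha(p)\xi_\beta(q)=\zeta\delta_{\alpha\beta}-\hat q_\alpha\hat p_\beta$. The vertex equation thus becomes
\begin{equation}
u=1+T^{t}b,\qquad v=Ta,\qquad \phi=-Ly,
\label{system}
\end{equation}
where $T^t$ is the transpose of $T$ and the integral kernels are
\begin{equation}
T=g\,\frac{4(\hat\ell\cdot\hat p)^2-1}{3},\qquad
L=g\left[\zeta+\frac{2|p||q|(1-\zeta^2)}{3\ell^2}\right].
\end{equation}
Clearly $|T|\le g$. Since $\ell^2\ge2|p||q|(1-\zeta)$, the bracket lies between $\zeta$ and $\zeta+(1+\zeta)/3$, so $|L|\le5g/3$.

We now express $\Pi$ as a difference of two squared norms. Define
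\begin{equation}
U=\sqrt\Delta\,(a+iy/2)\,e^{i\theta},\qquad W=\frac{v+i\phi/2}{\sqrt\Delta}\,e^{-i\theta}.
\end{equation}
Inserting $\Delta x_+=2\Delta a-e_-$ and $e_+=2v+e_-$ in Eq.~(\ref{rot}) gives $U-W=e_-S_s$. Hence $U$ and $W$ have equal imaginary parts, and
\[
\sqrt\Delta\,a+v/\sqrt\Delta={\rm Re}\,(Ue^{-i\theta}+We^{i\theta})=\cos\theta\;{\rm Re}\,(U+W).
\]
It follows that
\[
|U|^2-|W|^2=e_-S_s\,{\rm Re}\,(U+W)=e_-a+x_-v=ua-vb .
\]
By Eq.~(\ref{system}), $\int_p(ua-vb)=\int_p(a+aT^tb-bTa)=\int_pa$. With $\|F\|^2=\int_p|F|^2$ we have therefore shown that
\begin{equation}
\Pi=4N_c\left(\|U\|^2-\|W\|^2\right).
\label{norms}
\end{equation}

The gap equation limits the size of $W$, by an argument familiar from the matrix Dyson equation of random matrix theory \cite{Ajanki}. Its scalar part, $B=3\int_qgB/\Delta$, says that the positive symmetric kernel $\hat g=g/\sqrt{\Delta(p)\Delta(q)}$ obeys $\hat g\psi=\psi/3$, with $\psi=B/\sqrt\Delta>0$. The Cauchy-Schwarz inequality gives $|\hat gF|^2\le\frac13\psi\;\hat g(|F|^2/\psi)$, and integration gives $\|\hat gF\|\le\|F\|/3$. The bounds on $T$ and $L$ then imply
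\[
\|v/\sqrt\Delta\|\le\tfrac13\|\sqrt\Delta\,a\|,\qquad
\|\phi/\sqrt\Delta\|\le\tfrac59\|\sqrt\Delta\,y\| ,
\]
so that $\|W\|\le r\|U\|$ with $r=5/9$.

The norm $\|U-W\|$ lies between $\|U\|-\|W\|$ and $\|U\|+\|W\|$. Consequently $\|U\|^2-\|W\|^2$ lies between $\frac{1-r}{1+r}\|U-W\|^2$ and $\frac{1+r}{1-r}\|U-W\|^2$, that is,
\begin{equation}
\frac27\,\Pi_*\le\Pi\le\frac72\,\Pi_*,\qquad
\Pi_*=4N_c\int_p\left[\frac{e_-B}{sA^2+B^2}\right]^2 .
\label{bounds}
\end{equation}
The constants depend neither on the interaction nor on the dressing $h$.

Furthermore, $\Pi$ cannot vanish. If it did, Eq.~(\ref{norms}) and $r<1$ would give $U=W=0$, hence $a=y=e_-=0$ and $X=\Gamma=0$. This contradicts $\Gamma=\sigma-{\cal K}[X]$. For $B=0$, on the other hand, $a$ obeys the homogeneous equation $\Delta a=-Ta$, and the chirally symmetric solution has $a=0$. So $\Pi>0$ in the broken phase and $\Pi=0$ in the symmetric phase. This proves, for the whole class (\ref{ladder}), the order-parameter property seen numerically in Ref.~\cite{Shi10}.

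To treat vertices with further Dirac structures, and to obtain explicit values, we use the interaction of Ref.~\cite{Shi10}, ${\cal G}(s)/s=4\pi^2D\,\omega^{-6}s\,e^{-s/\omega^2}$, in the limit $\omega\to0$ at fixed strength $D$. This is the Munczek-Nemirovsky model \cite{MN}. Since $\int_\ell{\cal G}/\ell^2=D/2$, the gap equation reads
\begin{equation}
S^{-1}=i\gamma\cdot p+\kappa\,\gamma_\mu S\,\Gamma^g_\mu(p,p),\qquad \kappa=D/2 ,
\label{MN}
\end{equation}
where $\Gamma^g_\mu$ is the quark-gluon vertex.

The BC construction does not determine $\Pi$ in this model. Any vertex that is free of kinematic singularities and obeys the Ward-Takahashi identity has $i\Gamma^g_\mu(p,p)=\partial S^{-1}/\partial p_\mu$. The kernels of Refs.~\cite{Shi10,Liu} impose the same relation at first order in $Z_{\mu\nu}$. Adding the source to Eq.~(\ref{MN}), multiplying by $S$ on the right and linearizing, we find
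\begin{equation}
i\gamma\cdot(p+\kappa\,\partial_p)\,X=\sigma S .
\end{equation}
The homogeneous equation has the regular, decaying solution $X=\sigma e^{-s/2\kappa}$, whose multiples shift $\Pi$ by any amount. The scalar part of $S$ is known to contain a similar free constant \cite{Burden}. A value of $\Pi$ can thus be selected only by finite-width terms. These involve the transverse part of the kernel, which the identity leaves open.

We therefore use a vertex with known diagrammatic content \cite{Bender,Bhagwat},
\begin{equation}
\Gamma^g_\mu=\gamma_\mu-c\,\kappa\,\gamma_\rho S\gamma_\mu S\gamma_\rho,\qquad -\tfrac18\le c\le1 .
\label{vertex}
\end{equation}
The value $c=0$ is the RL approximation and $c=-1/8$ is the Abelian-like one-loop correction for three colors. Positive $c$ models the attraction due to the three-gluon diagram. A fit of the ladder-resummed form of this vertex to lattice data gave $c\approx0.5$ \cite{Bhagwat}. The kernel is now fixed uniquely by differentiating the self-energy with respect to $S$ \cite{Munczek,Bender}.

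We set $\kappa=1$ for the moment. The self-energy is $\gamma_\mu S\gamma_\mu-cN(S,S,S)$, where $N(Y_1,Y_2,Y_3)=\gamma_\mu Y_1\gamma_\rho Y_2\gamma_\mu Y_3\gamma_\rho$. Write $S=S_s+V$, with $V=-in\sin\theta/\sqrt\Delta$. Let $t$ be a tensor and $\alpha$ an axial vector commuting with $V$. The contraction $\gamma_\mu Y\gamma_\mu$ multiplies a scalar, vector, tensor, axial vector and pseudoscalar by $4,-2,0,2$ and $-4$, respectively. Applying it to both index pairs gives
\begin{gather}
N(1,1,1)=-8,\qquad N(V,V,V)=-8V^3,\nonumber\\
N(t,1,1)=N(1,1,t)=0,\qquad N(1,t,1)=8t,\nonumber\\
N(t,V,V)=N(V,V,t)=-N(V,t,V)=-4VtV,\nonumber\\
N(\alpha,1,1)=N(1,1,\alpha)=-N(1,\alpha,1)=-4\alpha,\nonumber\\
N(\alpha,V,V)=N(V,V,\alpha)=0,\qquad N(V,\alpha,V)=8V^2\alpha .
\end{gather}
Each ordering of $(V,1,1)$ gives $4V$ and each ordering of $(V,V,1)$ gives $4V^2$. The six orderings of $(Y,V,1)$ add up to $4\{V,Y\}$ for $Y=t$ or $\alpha$. Hence $N$ and its variation along $X=t+\alpha$ are
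\begin{gather}
N(S,S,S)=S_s(12V^2-8S_s^2)+V(12S_s^2-8V^2),\nonumber\\
\delta N=8S_s^2\,t-4VtV+(8V^2-4S_s^2)\,\alpha+4S_s\{V,X\}.
\end{gather}

Put $w=\cos2\theta$ and $\epsilon=c/\Delta$, so that $S_s^2=(1+w)/(2\Delta)$ and $V^2=-(1-w)/(2\Delta)$. Where $B\neq0$, the scalar part of the gap equation is $\Delta=4+\epsilon(10-2w)$. The vector part is then $i\gamma\cdot p=-V(2-4\epsilon w)$. The solution connected to the RL one is
\begin{equation}
\Delta=2+\sqrt{4+c(10-2w)},\qquad s=\frac{2(1-w)(1-2\epsilon w)^2}{\Delta},\qquad -1\le w\le1 .
\label{gap}
\end{equation}
With $\eta=\epsilon/(\Delta-2)$ we have
\begin{equation}
-\frac{d\ln s}{dw}=\frac1{1-w}-\eta+\frac{4\epsilon(1+w\eta)}{1-2\epsilon w}.
\label{jac}
\end{equation}
This is positive, since $-0.04<\epsilon<0.19$ in our range of $c$. Thus $s$ rises monotonically from $0$ to a value $s_0$ as $w$ falls from $1$ to $-1$. For $s>s_0$ the solution continues with $B=0$.

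The vertex equation is $S^{-1}XS^{-1}+\gamma_\mu X\gamma_\mu-c\,\delta N=\sigma$. Its components along $\sigma_-$, $\sigma_+$ and $in\sigma_+$ are
\begin{gather}
[\Delta-\epsilon(2+6w)]\,x_-=1,\nonumber\\
[w\Delta-\epsilon(6+2w)]\,x_+-(\Delta+4\epsilon)\sin2\theta\;y=1,\nonumber\\
(\Delta+4\epsilon)\sin2\theta\;x_++[w\Delta+2+\epsilon(6-2w)]\,y=0 .
\end{gather}
For $s>s_0$ we have $w=-1$, so $x_+=-x_-$ and $a=0$. For $s<s_0$ we eliminate $\Delta$ with the scalar gap equation and obtain
\begin{gather}
a=\frac{(1+w)\left[6+\epsilon(35-23w)+2\epsilon^2(1-w)(26-5w)\right]}{8\,[1+2\epsilon(1-w)]\;Q},\nonumber\\
Q=4+2w+\epsilon(25-13w^2)+2\epsilon^2(1-w)(20+13w-3w^2).
\label{closed}
\end{gather}
Both brackets and $Q$ are positive in our range, in agreement with Eq.~(\ref{ineq}). Restoring $\kappa$, we have
\begin{equation}
\Pi=\frac{N_c\kappa}{4\pi^2}\int_0^{s_0}ds\,s\,a,\qquad
\Sigma=\frac{N_c\kappa^{3/2}}{4\pi^2}\int_0^{s_0}ds\,s\,S_s .
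\label{quad}
\end{equation}
Equations (\ref{gap}), (\ref{closed}) and (\ref{quad}) give $\Pi$ and $\Sigma$, for every such $c$, as integrals of explicit algebraic functions.

To first order in $c$, with $z=\sin^2\theta$, these functions are
\begin{gather}
s=z\left[1-\frac c4(6-7z)\right],\qquad 2S_s=\sqrt{1-z}\left[1-\frac c8(2+z)\right],\nonumber\\
4a=\frac{3(1-z)}{3-2z}-\frac c4\,\frac{z(1-z)(57-56z)}{(3-2z)^2}.
\end{gather}
The integrals over $0\le z\le1$ are elementary and give
\begin{align}
\Pi&=\frac{N_c\kappa}{16\pi^2}\left[\frac38(4-3\ln3)-\frac{c}{96}(520-459\ln3)+O(c^2)\right],\nonumber\\
\Sigma&=\frac{N_c\kappa^{3/2}}{30\pi^2}\left[1-\frac{9c}{28}+O(c^2)\right].
\label{first}
\end{align}
In particular $\chi_{RL}=\frac{45}{64}(4-3\ln3)\,\kappa^{-1/2}$. If the structure $n\sigma_+$ is dropped at $c=0$, one finds $e_\pm=1$ and $4a=1-z$, and the first bracket in Eq.~(\ref{first}) becomes $1/6$. The complete vertex therefore raises the RL value by the factor $\frac94(4-3\ln3)=1.58$.

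Following Ref.~\cite{Shi10}, we compare truncations at equal condensate. To first order this requires $\kappa\to\kappa(1+3c/14)$, and so
\begin{equation}
\frac{\chi}{\chi_{RL}}=1-\left[\frac{520-459\ln3}{36(4-3\ln3)}-\frac3{14}\right]c+O(c^2)=1-0.407\,c+O(c^2).
\label{slope}
\end{equation}
A weak attractive dressing lowers the susceptibility, and a weak repulsive one raises it.

The value $c=1/2$ is too large for this expansion, so we return to Eq.~(\ref{quad}). A four-point Gauss-Legendre rule in $\cos\theta$, which can be followed by hand from Table~\ref{tab}, gives $0.0545$ and $0.1237$ for the two integrals. Their exact values at $c=0$ are $\frac3{32}(4-3\ln3)=0.0660$ and $2/15$. At equal condensate,
\begin{equation}
\left.\frac{\chi}{\chi_{RL}}\right|_{c=1/2}\approx\frac{0.825}{0.928^{2/3}}\approx0.87 .
\label{half}
\end{equation}
We have not bounded the quadrature error rigorously, but at $c=0$ the same rule reproduces both exact integrals to better than $0.1\%$.

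\begin{table}
\caption{\label{tab} Values of Eqs.~(\ref{gap}), (\ref{jac}) and (\ref{closed}) at the Gauss-Legendre nodes for $c=1/2$.}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$\cos\theta$ & weight & $-s\,ds/d\cos\theta$ & $a$ & $S_s$\\
\hline
0.06943 & 0.17393 & 0.2625 & 0.0033 & 0.0306\\
0.33001 & 0.32607 & 0.9680 & 0.0563 & 0.1457\\
0.66999 & 0.32607 & 0.7087 & 0.1419 & 0.2991\\
0.93057 & 0.17393 & 0.0984 & 0.2194 & 0.4214\\
\hline\hline
\end{tabular}
\end{table}

In summary, we have shown that in QCD, with the quark-gluon vertex dressed to all orders, the isovector tensor susceptibility is non-negative and is not smaller than the isoscalar one. This settles the disputed sign in the isovector channel and gives a condition that any truncation should meet. For the DS models (\ref{ladder}) we have proved the bounds (\ref{bounds}) and shown that the susceptibility is an order parameter of dynamical chiral symmetry breaking. Strict positivity in the chiral limit of QCD itself remains open.

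For the zero-width interaction we have solved the gap and vertex equations beyond the RL approximation in closed form. At the dressing strength suggested by lattice data the susceptibility falls by about $13\%$, close to the estimate of Ref.~\cite{Shi10}, while the vertex structure omitted there changes the RL value by $58\%$. Both percentages belong to the zero-width model. They indicate that the absolute values at finite width should be recalculated from the complete formula (\ref{complete}).

\end{document}
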